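\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\tfvs}{\textsf{TFVS}}
\newcommand{\Keep}{\mathsf{Keep}}

\begin{document}

\title{A Short Proof of the $2$-Approximation for\\ Feedback Vertex Set in Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{tournament} is an orientation of a complete graph, and a \emph{feedback
vertex set} is a set of vertices that meets every directed cycle. Lokshtanov,
Misra, Mukherjee, Panolan, Philip and Saurabh showed that a minimum weight
feedback vertex set of a tournament can be approximated within a factor of $2$
in randomized polynomial time. We give a proof that consists of a two-line
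observation and one induction. The induction is on an upper bound for the number
of vertices that an optimal solution \emph{keeps}. The resulting algorithm runs
in time $O(n^8)$, compared with $O(n^{34})$ in their preprint and $O(n^{17})$ in
its journal version.
\end{abstract}

\section{Introduction}

A set $S$ of vertices of a digraph $G$ is a \emph{feedback vertex set} (FVS) if
$G-S$ has no directed cycle. This paper is about finding a light FVS when $G$ is
a \emph{tournament}, that is, when every two vertices are joined by exactly one
arc.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Feedback Vertex Set in Tournaments} (\tfvs)\\
\textbf{Input:} A tournament $G$ whose vertices have nonnegative integer weights $w(v)$.\\
\textbf{Output:} An FVS of $G$ whose total weight is as small as possible.
\end{minipage}}
\medskip

A factor of $3$ is easy to achieve, since it is enough to hit the directed
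triangles. Cai, Deng and Zang~\cite{CDZ} obtained $5/2$. Mnich, Vassilevska
Williams and V\'egh~\cite{MVV} obtained $7/3$, and Aprile et al.~\cite{ADFH}
later simplified their algorithm. Lokshtanov et al.~\cite{LMM18} reached $2$
with a randomized algorithm running in time $O(n^{34})$; the exponent is $17$ in
the journal version~\cite{LMM21}. Gupta et al.~\cite{GMSS} carried the method
over to two more general problems. Speckenmeyer's reduction from \textsc{Vertex
Cover}~\cite{Spe} rules out any smaller constant under the Unique Games
Conjecture~\cite{KR} and, by a recent preprint~\cite{OAI}, already under
$\mathrm{P}\ne\mathrm{NP}$.

Deterministic algorithms caught up in 2026. Ghorbani and Mnich~\cite{GM} obtained
the factor $9/4$. The factor $2+\varepsilon$ is due to Li and Wu~\cite{LW} and,
independently, to Ghorbani and Mnich (see~\cite{MS}). Modak and
Saurabh~\cite{MS} then obtained the factor $2$. Their proof is considerably
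longer than the randomized one: it uses the structure of the degree order, a
dynamic program over cuts, and a packing lemma for set systems of bounded
VC-dimension. To our knowledge, the argument of Lokshtanov et al.\ has remained
the simplest route to the factor $2$. We give a simpler proof of their theorem,
which also lowers the exponent.

\begin{theorem}\label{thm:main}
\tfvs\ has a randomized algorithm that takes time $O(n^8)$ on tournaments with
$n$ vertices and always returns an FVS. With probability at least $1/2$, the
weight of this FVS is at most twice the minimum.
\end{theorem}

\paragraph{Our Methods.}
We take the basic step from Lokshtanov et al.~\cite{LMM18}. They choose a random
pivot $p$, destroy the triangles through $p$ by the local ratio method of
Bar-Yehuda and Even~\cite{BE}, recurse on the two neighborhoods of $p$, and
take the best of a constant number of trials. Most of their proof goes into
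supporting this step. Two changes make most of that work unnecessary.

The first change is the measure of progress. Their recursion is on the number of
vertices. Pivots must therefore be screened by their degrees, and instances with
a large optimum get a phase of their own, justified by a separate calculation.
We recurse on a number $m$ that bounds how many vertices of the current instance
lie outside a fixed optimal solution. This solution contains at least half of
\emph{any} set of more than $2m$ vertices, just as it contains at least half of
any pair that forms a triangle with a correct pivot. So the operation that
destroys triangles also cuts the instance down to $2m$ vertices, and every call
begins by doing so. A uniform decrease of weights already occurs in the first
phase of~\cite{LMM18}, and the form we use resembles the counting algorithm of
Misra and Gries~\cite{MG}. Here it needs no analysis of its own. It also makes
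the sizes of the two neighborhoods irrelevant, so degrees play no role.

The second change is the inductive claim. In~\cite{LMM18} each subinstance is
compared with its own optimum, or with its best solution avoiding $p$, and a
chain of statements (Lemmas~3--5 and Corollary~1 there) carries the guarantee
back to the input. We compare every subinstance with the same fixed solution,
through one linear function of the weights. The two-line
Lemma~\ref{lem:cancel} then takes the place of that chain.

\section{Preliminaries}

Throughout, $G$ is a tournament with vertex set $V$, and $n=|V|$. We write
$x\to y$ for an arc, and $N^-(p)$ and $N^+(p)$ for the sets of in-neighbors and
out-neighbors of $p$. A set of vertices is \emph{acyclic} if it contains no
directed cycle, that is, if its complement is an FVS. An acyclic set has a
\emph{topological order} $a_1,\dots,a_k$, in which $a_i\to a_j$ whenever $i<j$.
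An arithmetic operation on weights and the choice of a random vertex each count
as one step.

An \emph{instance} is a pair $(U,w)$, where $U\subseteq V$ and $w$ assigns
nonnegative weights to the vertices of $U$. We write $w(X)=\sum_{v\in X}w(v)$.
The \emph{surplus} of a set $A\subseteq V$ in this instance is
\[
  \sigma_A(U,w)=w(U\cap A)-w(U\setminus A).
\]

To \emph{cancel} a nonempty set $X\subseteq U$, take a lightest vertex $v$ of
$X$, subtract its weight from the weight of every vertex of $X$, and remove $v$
from $U$. No weight increases or becomes negative.

\begin{lemma}\label{lem:cancel}
If $|X\cap A|\le |X|/2$, then cancelling $X$ does not decrease the surplus of $A$.
\end{lemma}

\begin{proof}
The subtraction changes the surplus by $w(v)\,(|X\setminus A|-|X\cap A|)\ge0$.
After it, $v$ has weight zero, so the removal of $v$ has no effect on the surplus.
\end{proof}

\section{The Algorithm}

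The algorithm looks for the vertices to keep. Let $A$ be the complement of an
optimal FVS. Twice the optimum equals $w(V)-\sigma_A(V,w)$, so our goal is an
acyclic set whose weight is at least the surplus of $A$.

Algorithm~\ref{alg:keep} receives an instance and an integer $m\ge0$, which is
meant to be an upper bound on $|U\cap A|$. It first cuts $U$ down to at most
$2m$ vertices. If the bound $m$ is far from tight, it can simply be lowered.
Otherwise a constant fraction of $U$ lies near the middle of the topological
order of $U\cap A$, and a pivot from there lowers the bound on both sides. Every
call works on its own copy of the instance and uses fresh randomness.

\begin{algorithm}[ht]
\caption{The procedure $\Keep(U,w,m)$.}\label{alg:keep}
\begin{algorithmic}[1]
\State \textbf{while} $|U|>2m$ \textbf{do} cancel $U$ in $(U,w)$\label{l:shrink}
\State \textbf{if} $U=\emptyset$ \textbf{then return} $\emptyset$
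\State $t\gets\lfloor 3m/5\rfloor$;\quad $B_0\gets\Keep(U,w,t)$
\For{$i=1,\dots,28$}
  \State choose $p\in U$ uniformly at random;\quad $(U',w')\gets(U,w)$
  \State \textbf{while} there are $x,y\in U'$ with $p\to x\to y\to p$ \textbf{do}
         cancel $\{x,y\}$ in $(U',w')$\label{l:pairs}
  \State $L\gets U'\cap N^-(p)$;\quad $R\gets U'\cap N^+(p)$
  \State $B_i\gets\Keep(L,w',t)\cup\{p\}\cup\Keep(R,w',t)$
\EndFor
\State \textbf{return} a set among $B_0,\dots,B_{28}$ of largest $w$-weight
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:keep}
$\Keep(U,w,m)$ always returns an acyclic set $B\subseteq U$. For every acyclic
set $A$ with $|U\cap A|\le m$, we have $w(B)\ge\sigma_A(U,w)$ with probability
at least $1/2$.
\end{lemma}

\begin{proof}
We use induction on $m$. Whenever line~\ref{l:shrink} cancels $U$, we have
$|U\cap A|\le m<|U|/2$. By Lemma~\ref{lem:cancel} this line does not decrease
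the surplus, and it increases no weight. So it suffices to prove the claim for
the instance that it leaves, which we again call $(U,w)$. If $U$ is empty, there
is nothing to prove. Otherwise $1\le|U|\le2m$, so $t<m$ and the induction
hypothesis applies to the recursive calls.

The set $B_0$ is acyclic by induction. After line~\ref{l:pairs} there is no arc
from $R$ to $L$, so all arcs between the sets $L,\{p\},R$ point forward in this
order. Hence $B_1,\dots,B_{28}$ are acyclic as well.

It remains to show that, with probability at least $1/2$, some $B_i$ has weight
at least $\sigma_A(U,w)$. Let $a_1,\dots,a_k$ be the topological order of
$U\cap A$. If $k\le t$, then $B_0$ has this property by induction. So let
$t<k\le m$. Call $a_j$ \emph{central} if $k-t\le j\le t+1$, that is, if at most
$t$ vertices precede it and at most $t$ follow it. The number of central
vertices is
\[
  2(t+1)-k\;>\;\frac{6m}{5}-m\;=\;\frac m5\;\ge\;\frac{|U|}{10}.
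\]

Suppose that the pivot $p$ of iteration $i$ is central. Each pair cancelled in
line~\ref{l:pairs} forms a directed triangle with $p\in A$, so at most one of
its two vertices is in $A$. By Lemma~\ref{lem:cancel},
\begin{equation}\label{eq:split}
  \sigma_A(U,w)\;\le\;\sigma_A(U',w')\;=\;\sigma_A(L,w')+w'(p)+\sigma_A(R,w').
\end{equation}
Since $p$ is central, $|L\cap A|\le t$ and $|R\cap A|\le t$. By induction, with
probability at least $1/4$ the two recursive calls return sets of $w'$-weight at
least $\sigma_A(L,w')$ and $\sigma_A(R,w')$, respectively. In that case
\eqref{eq:split} gives $w(B_i)\ge w'(B_i)\ge\sigma_A(U,w)$.

Thus each iteration succeeds with probability at least
$\frac1{10}\cdot\frac14=\frac1{40}$. The iterations are independent, so all of
them fail with probability at most $(1-\frac1{40})^{28}\le e^{-0.7}<\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
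Compute $B=\Keep(V,w,n)$ and return $V\setminus B$, which is an FVS by
Lemma~\ref{lem:keep}. Let $S$ be an optimal FVS and let $A=V\setminus S$. By the
same lemma, with probability at least $1/2$,
\[
  w(V\setminus B)\;\le\;w(V)-\sigma_A(V,w)\;=\;2w(S).
\]

A call with parameter $m$ receives $O(m+1)$ vertices, because it is either the
first call or its parent has executed line~\ref{l:shrink}. Apart from recursion,
its work is quadratic in this number. In particular, line~\ref{l:pairs} needs
only one pass over the pairs $x,y$, as removing a vertex creates no triangle.
The running time therefore satisfies $T(0)=O(1)$ and
$T(m)\le57\,T(\lfloor3m/5\rfloor)+O(m^2)$ for $m\ge1$. Since $57<(5/3)^8$, we
get $T(n)=O(n^8)$.
\end{proof}

\subsection{A deterministic version in quasi-polynomial time}

The second theorem of~\cite{LMM18} follows in the same way as it does there. Let
the loop try every $p\in U$ in place of $28$ random pivots. A central vertex is
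then tried whenever one is needed, so the induction in Lemma~\ref{lem:keep}
gives $w(B)\ge\sigma_A(U,w)$ with certainty. Each call makes at most $2n+1$
recursive calls, and the depth is $O(\log n)$. This is a deterministic
$2$-approximation in time $n^{O(\log n)}$.

\section{Conclusions}

The factor $2$ for \tfvs\ rests on one fact: a set may be cancelled if an optimal
solution contains at least half of it. Recursing on a bound for the number of
kept vertices lets this fact control both the triangles through the pivot and
the size of the instance.

Our argument does not give the deterministic polynomial-time algorithm of Modak
and Saurabh~\cite{MS}, and we would like to know whether that result has an
equally short proof. The running time also remains far from the $O(n^2)$ that
Lokshtanov et al.~\cite{LMM18} asked about.

\end{document}
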